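\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\La}{\varLambda}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Uniqueness in discrete tomography of arbitrary Delone sets]{Uniqueness in discrete tomography of\\ arbitrary Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
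We show that the convex subsets of every Delone set $\La\subset\R^d$, $d\geq2$, are determined by their $X$-rays in at most four suitably chosen $\La$-directions. The number four is best possible. This removes both the algebraic and the homothety hypothesis from a theorem of Huck, as well as its restriction to the plane. In fact, the conclusion holds for the finite convex subsets of any non-collinear set $\La\subset\R^d$, unless $\La$ is an affine image of an infinite set of roots of unity, possibly together with the origin. This exception does occur. For planar Delone sets of finite local complexity, we also describe admissible sets of directions in terms of the rank alone.
\end{abstract}

\maketitle

\section{Introduction}

{\em Discrete tomography} asks what can be recovered about a finite point set from a few of its {\em $X$-rays}, where an $X$-ray counts the points of the set on every line of a given direction. In the application to electron microscopy, the possible positions of atoms form a Delone set $\La\subset\R^d$. Only a small number of images can be taken, and only along {\em $\La$-directions}, that is, along lines joining two points of $\La$. Arbitrary finite subsets cannot in general be recovered from such data. One therefore looks for small sets of $\La$-directions whose $X$-rays {\em determine} the {\em convex subsets} of $\La$.

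Building on the work of Gardner and McMullen~\cite{GM} on convex bodies, Gardner and Gritzmann~\cite{GG} proved that four suitable directions suffice for a lattice and that three never do. Huck~\cite[Theorem 4.21]{H} extended this to {\em algebraic Delone sets}. These are the Delone sets $\La\subset\C$ with the following two properties.
\begin{itemize}
\item[(Alg)] The field generated by $\La-\La$ and its complex conjugate is a number field.
\item[(Hom)] Every finite subset of this field has a homothetic copy in $\La$.
\end{itemize}
Huck and Spie{\ss}~\cite{HS} then showed that, for such a set, only finitely many cross ratios have to be avoided and that all sufficiently large sets of $\La$-directions suffice; see also~\cite{HMN}. In space, icosahedral model sets were treated in~\cite{H2} by slicing them into planar sets of this kind.

These arguments rest on arithmetic in a fixed number field. For a general Delone set, the cross ratios to be avoided form a dense subset of $\R$, and nothing guarantees at the outset that a different one occurs. For $d\geq3$, there need not even be four coplanar $\La$-directions.

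Our main result, Theorem~\ref{main}, states that no hypothesis is needed: {\em the convex subsets of every Delone set $\La\subset\R^d$, $d\geq2$, are determined by the $X$-rays in at most four coplanar $\La$-directions.} If coplanarity is not required, even discreteness can be dropped. The only possible exceptions among all non-collinear subsets of $\R^d$ are then affine images of infinite sets of roots of unity, with or without the origin.

After a general analysis of non-uniqueness in the plane, we use Laurent's theorem on torsion points to prove a local-to-global principle for infinite sets of directions; cf.~Theorem~\ref{cyc}. It forces a counterexample to contain many points on translates of a single ellipse, and Mann's theorem on vanishing sums then forces it to be planar. We close with two supplements for planar Delone sets. Three of the four directions can be prescribed at will (Theorem~\ref{dense}). If $\La$ has rank $r$, then any set of more than $\max\{n\,|\,\phi(n)\leq r\}$ directions suffices, and this bound is sharp (Theorem~\ref{rank}).

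\section{Preliminaries and Notation}

A {\em direction} is a line through the origin of $\R^d$, so different directions are never parallel. For $\La\subset\R^d$, a {\em $\La$-direction} is one spanned by a non-zero element of $\La-\La$. A {\em convex subset} of $\La$ is a finite set $F$ with $F=\conv(F)\cap\La$. The set $\La$ is {\em uniformly discrete} if the distances between its points have a positive lower bound. It is a {\em Delone set} if, in addition, it meets every ball of some fixed radius. The {\em rank} of $\La$ is the dimension over $\Q$ of the $\Q$-linear hull of $\La-\La$.

\begin{defi}
The {\em $X$-ray} of a finite set $F\subset\R^d$ in direction $u$ assigns to each line $\ell$ parallel to $u$ the number $\card(F\cap\ell)$. The convex subsets of $\La$ are {\em determined} by the $X$-rays in a set $U$ of directions if no two of them have the same $X$-rays in all directions of $U$.
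\end{defi}

We write $\mu$ for the group of all roots of unity, $\mu_n$ for the group of $n$th roots of unity, $\im\mu:=\{\im s\,|\,s\in\mu\}$, and $\phi$ for Euler's function. The {\em cross ratio} of four distinct elements of $\C\cup\{\infty\}$ is
$$
\langle t_1,t_2,t_3,t_4\rangle:=\frac{(t_3-t_1)(t_4-t_2)}{(t_3-t_2)(t_4-t_1)}=1-\langle t_1,t_3,t_2,t_4\rangle\,.
$$
Let $\CC$ and $\CC_n$ be the sets of cross ratios of four distinct elements of $\mu$ and of $\mu_n$, respectively. Both are stable under $t\mapsto1/t$ and $t\mapsto1-t$.

The cross ratio of four coplanar directions is that of their slopes in any linear coordinates on their plane. For $z\in\C^\times$, the number
$$
\theta(z):=z/\bar z
$$
depends only on the direction of $z$ and is a M\"obius function of its slope. Cross ratios of directions in $\C$ can therefore be computed from $\theta$. We call a direction $u$ in $\C$ {\em cyclotomic} if $\theta(u)\in\mu$. For distinct points $s,s'$ of the unit circle, one has
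\begin{equation}\label{chord}
\theta(s-s')=-ss'\,.
\end{equation}

\section{General results on determination}

\begin{defi}
Let $U$ be a non-empty finite set of directions. A {\em $U$-pair} is a pair $(A,B)$ of non-empty finite sets with the same $X$-rays in the directions of $U$ such that
$$
A\cap\conv(B)=\varnothing=B\cap\conv(A)\,.
$$
It is a $U$-pair {\em in} $\La$ if $A\cup B\subset\La$.
\end{defi}

\begin{fact}\label{pairs}
{\rm(a)} If there is no $U$-pair in $\La$, then the convex subsets of $\La$ are determined by the $X$-rays in the directions of $U$.

{\rm(b)} Let $(A,B)$ be a $U$-pair and let $\varnothing\neq U'\subset U$. If an affine plane $E$ meets $A\cup B$ and is parallel to all directions of $U'$, then $(A\cap E,B\cap E)$ is a $U'$-pair.
\end{fact}

For (a), note that different convex subsets $F,F'$ with the same $X$-rays give the $U$-pair $(F\setminus F',F'\setminus F)$. Part (b) is immediate.

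The idea of the next proof, to pass to centroids of clusters, comes from~\cite{GM} and~\cite[Theorem 5.5]{GG}. We give the details because we need the result for arbitrary finite sets. A Fourier coefficient takes the place of the iterated midpoint polygons used there.

\begin{prop}\label{poly}
Let $(A,B)$ be a $U$-pair in $\R^2$, where $\card U\geq2$. Then there are an integer $m\geq\card U$ and a partition of $A\cup B$ into $2m$ non-empty sets, with centroids $c_j$, $j\in\Z/2m\Z$, such that the following holds with $\zeta:=e^{\pi i/(2m)}$.
\begin{itemize}
\item[(a)] $\conv(A)$ has at least $m$ vertices.
\item[(b)] For each $u\in U$, there is an odd integer $k_u$ with $c_j-c_{k_u-j}\in u$ for all $j$.
\item[(c)] The $\R$-linear map $L\colon\C\to\R^2$, $L(\xi):=\sum_j\re(\xi\zeta^{-2j})\,c_j$, is bijective and takes $\xi_u:=i\zeta^{k_u}$ into $u$ for each $u\in U$.
\end{itemize}
In particular, all cross ratios of directions of $U$ lie in $\CC_{2m}$.
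\end{prop}

\begin{proof}
We refer to $A$ and $B$ as the two colours and write $h_A,h_B$ for their support functions. For $p\in A$, let $I_p$ be the set of unit vectors $\nu$ with $p\cdot\nu>h_B(\nu)$, and define $I_p$ symmetrically for $p\in B$. Each $I_p$ is a non-empty open arc, and the union of these arcs is $\{h_A\neq h_B\}$. To each component $J$ of this union we attach the {\em cluster} $\{p\,|\,I_p\subset J\}$. The clusters are non-empty and monochromatic, and they partition $A\cup B$. We number them in the cyclic order of their arcs.

Fix $u\in U$ and rotate so that $u$ is vertical. If $p$ lies vertically above a point $q$ of the other colour, then $I_p$ lies in the open upper half circle and $I_q$ in the open lower one. Every point shares its vertical line with a point of the other colour. Hence every cluster is either {\em upper} or {\em lower}. On each vertical line that meets $A\cup B$, the points of one colour are upper and those of the other are lower.

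Let $p,q$ belong to different upper clusters, the arc of the first lying to the left of that of the second. There are $s<s_0<s'$ such that $(s,1)$ points into $I_p$, $(s',1)$ points into $I_q$, and $h_A=h_B$ at $(s_0,1)$. If $p,q$ have different colours, then
$$
(p-q)\cdot(s,1)>0>(p-q)\cdot(s',1)\,,
$$
so their first coordinates satisfy $p_1<q_1$. If both lie in $A$, say, choose $b\in B$ that maximizes $b\cdot(s_0,1)$. Then
$$
(p-b)\cdot(s,1)>0\geq(p-b)\cdot(s_0,1)\,,
$$
so $p_1<b_1$, and likewise $b_1<q_1$. Moreover, $b$ is upper, since no point of $A$ lies vertically above it.

List the vertical lines that meet $A\cup B$ from left to right, and label each by the colour of its upper points. We have just shown that the upper clusters occupy, in the order of their arcs, exactly the maximal runs of equal labels. By symmetry, so do the lower clusters. Thus upper and lower clusters are matched from left to right, and matched clusters have opposite colours and the same $X$-ray in direction $u$.

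In particular, the number of clusters is even, say $2m$. If the upper clusters have the indices $l+1,\dots,l+m$, then the matching is $j\mapsto k_u-j$ with $k_u=2l+1$. For these $j$, the vector $c_j-c_{k_u-j}$ is a positive multiple of $(0,1)$. This proves (b). Further,
$$
L(\xi_u)=\sum_{j=l+1}^{l+m}\sin\Big(\frac{\pi(2j-k_u)}{2m}\Big)\,(c_j-c_{k_u-j})
$$
is a non-zero element of $u$, as all the sines are positive. Since $\card U\geq2$, this gives (c). The numbers $\theta(\xi_u)=-\zeta^{2k_u}$ are distinct elements of $\mu_{2m}$, and $k_u$ is odd. Hence $\card U\leq m$, and the last assertion follows too.

Finally, each of the $m$ arcs that belong to a cluster in $A$ contains a vector $\nu$ for which $a\cdot\nu$ has a unique maximizer $a\in A$. This point is a vertex of $\conv(A)$ and lies in that cluster, which proves (a).
\end{proof}

The following substitute for (Alg) will be needed only in Section~\ref{appl}.

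\begin{prop}\label{degree}
Let $(A,B)$ be a $U$-pair in $\R^2$, where $\card U\geq4$, and let $k$ be the field generated by the cross ratios of the directions of $U$. Then $A\cup B$ has rank at least $2[k:\Q]$.
\end{prop}

\begin{proof}
We keep the above notation and set $K:=\Q(\zeta)$, so that $k\subset K\cap\R$. Define
$$
\Phi\colon K\to\R^2\,,\qquad \Phi(\xi):=\sum_j\operatorname{Tr}_{K/\Q}(\xi\zeta^{-2j})\,c_j\,.
$$
The coefficients are rational and have sum zero, so $\dim_\Q\Phi(K)$ is at most the rank of $A\cup B$. One has $\Phi(\xi)=\sum_\sigma L_\sigma(\sigma\xi)$, where $\sigma$ runs through the Galois group of $K/\Q$ and
$$
L_\sigma(\xi):=\sum_j\re\big(\xi\,\sigma(\zeta)^{-2j}\big)\,c_j\,.
$$
The coefficient of $c_j$ in $L_\sigma(\sigma\xi_u)$ is $\sigma(\re(\xi_u\zeta^{-2j}))$, which changes sign under $j\mapsto k_u-j$. Hence $L_\sigma(\sigma\xi_u)\in u$ for all $u\in U$. The vectors $\sigma\xi_u$ are pairwise non-parallel, so $L_\sigma$ cannot have rank one. If $L_\sigma$ is bijective, it preserves cross ratios, and so $\sigma$ fixes $k$ pointwise. It follows that $\Phi$ is $k$-linear.

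For $t\in K\cap\R$, one has $\Phi(t\xi_u)=\sum_\sigma\sigma(t)L_\sigma(\sigma\xi_u)\in u$. The two automorphisms that fix $K\cap\R$ contribute $2tL(\xi_u)$, where $L(\xi_u)\neq0$. By the linear independence of the embeddings of $K\cap\R$, the sum is non-zero for some $t$. Thus the $k$-vector space $\Phi(K)$ contains two non-parallel vectors.
\end{proof}

\section{Determination of convex subsets of arbitrary point sets}

\subsection{A cyclotomic theorem}

A {\em torus} is a group $T=(\C^\times)^n$ with $n\geq1$. A {\em torsion coset} is a translate of a connected algebraic subgroup (a {\em subtorus}) by a torsion point. In this subsection, density refers to the Zariski topology. Part (a) below is due to Laurent~\cite{L}. For the uniform version (b), see~\cite[Theorem 1.1]{AS} and the earlier work cited there.

\begin{fact}\label{laurent}
{\rm(a)} The Zariski closure of a set of torsion points of a torus is a finite union of torsion cosets.

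{\rm(b)} There is an absolute constant $N\geq2$ such that, for every complex polynomial $P$ of degree at most four in at most five variables, the torsion zeros of $P$ are covered by at most $N$ torsion cosets on which $P$ vanishes.
\end{fact}

We fix such an integer $N$ for the rest of the text.

\begin{lem}\label{one}
Let $\rho>0$, and let $g\in\C(s)$ have degree at most two.
\begin{itemize}
\item[(a)] If $g(s)\in\mu$ for more than $N$ elements $s\in\mu$, then $g(s)=cs^n$ with $c\in\C^\times$ and $n\in\Z$.
\item[(b)] If $\rho\im s\in\CC$ for more than $N$ elements $s\in\mu$, then $1/\rho\in\im\mu$.
\item[(c)] If $\rho\im s\in\im\mu$ for more than $N$ elements $s\in\mu$, then $\rho=1$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\im s=(s-s^{-1})/(2i)$ and clear denominators. In each case we obtain a polynomial as in Fact~\ref{laurent}(b) with more than $N$ torsion zeros $(s,z_1,\dots)$ whose first coordinates are distinct. Two of them lie in one of the $N$ cosets. So, for one of these zeros, the equation holds identically along a curve $t\mapsto(st^a,z_1t^{b_1},\dots)$ with integer exponents and $a\neq0$.

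In (a), this reads $g(st^a)=z_1t^{b_1}$, so $g$ has no zeros or poles in $\C^\times$. In (b), it reads
$$
\rho\,\frac{st^a-s^{-1}t^{-a}}{2i}=\langle z_1t^{b_1},z_2t^{b_2},z_3t^{b_3},z_4t^{b_4}\rangle\,,
$$
with distinct $z_1,\dots,z_4\in\mu$. The left-hand side equals $1$ for some $t\in\C^\times$. This $t$ is a zero of $(z_2t^{b_2}-z_1t^{b_1})(z_4t^{b_4}-z_3t^{b_3})$ and hence a root of unity. Thus $1/\rho=\im(st^a)\in\im\mu$. In (c), we get $\rho(st^a-s^{-1}t^{-a})=z_1t^{b_1}-z_1^{-1}t^{-b_1}$, and the moduli of the leading coefficients give $\rho=1$.
\end{proof}

\begin{lem}\label{divisor}
Let $f$ be a rational function on a torus $T$ that is defined, with values in $\CC$, on a dense set $S$ of torsion points. Then the irreducible hypersurfaces along which $f$ vanishes are torsion cosets of at most two subtori.
\end{lem}

\begin{proof}
For each $s\in S$, choose $z(s)\in\mu^4$ with distinct entries and cross ratio $f(s)$. By Fact~\ref{laurent}(a), some irreducible component of the closure of $\{(s,z(s))\,|\,s\in S\}$ is a torsion coset that projects onto $T$. The chosen points in it are dense in it. Write it as $(s_0,z)H$, where $(s_0,z)$ is one of the chosen points and $H$ is a subtorus.

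As $H\to T$ is surjective, there is a homomorphism $T\to H$ of the form $t\mapsto(t^n,\chi_1(t),\dots,\chi_4(t))$ with $n\geq1$. Therefore
$$
f(s_0t^n)=\langle z_1\chi_1(t),\dots,z_4\chi_4(t)\rangle\,,
$$
both sides being defined at $t=1$. The numerator on the right is a product of two non-zero factors $z_j\chi_j-z_l\chi_l$. The zero set of such a factor is a finite union of torsion cosets of a single subtorus. The finite covering $t\mapsto s_0t^n$ maps these onto torsion cosets of the same subtorus.
\end{proof}

\begin{lem}\label{diag}
Let $g$ be a rational function on a torus $T$. Suppose that $g(s)-g(t)$ vanishes along a torsion coset $Z\subset T\times T$ of codimension one that contains the diagonal. Then $Z=\{\chi(s)=\chi(t)\}$ and $g=\psi\circ\chi$, where $\chi$ is a primitive character of $T$ and $\psi$ is a rational function of one variable.
\end{lem}

\begin{proof}
Since $Z$ contains the identity, it is the kernel of a primitive character of $T\times T$. This character is trivial on the diagonal and so has the form $\chi(s)/\chi(t)$. Thus $g$ is invariant under $\ker\chi$, and $T\simeq\C^\times\times\ker\chi$.
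\end{proof}

We can now show that, for an infinite set of directions, a condition on all quadruples implies the same condition on the whole set.

\begin{theorem}\label{cyc}
Let $D$ be an infinite set of directions in a real plane $\varPi$, all of whose cross ratios lie in $\CC$. Then there is an $\R$-linear isomorphism $\varPi\to\C$ under which all directions of $D$ become cyclotomic.
\end{theorem}

\begin{proof}
Identify directions with their slopes, in coordinates for which $0,1,\infty\in D$. Every other element of $D$ lies in $\CC$. Represent each by one quadruple in $\mu^4$, and take a component of positive dimension of the closure of these quadruples. By Fact~\ref{laurent}(a), we obtain a torus $T$, a dense set $S\subset T$ of torsion points, and a rational function $f$ on $T$ that is defined and injective on $S$, with $f(S)\subset D$.

Write $f=P/Q$ with coprime Laurent polynomials and set
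$$
\Delta(s,t):=P(s)Q(t)-P(t)Q(s)\,.
$$
As $f$ is non-constant, an irreducible factor of $\Delta$ depending on only one of $s,t$ would divide both $P$ and $Q$. So there is no such factor, and no cancellation occurs in
$$
\langle f(s_1),f(s_2),f(s_3),f(s_4)\rangle=\frac{\Delta(s_3,s_1)\,\Delta(s_4,s_2)}{\Delta(s_3,s_2)\,\Delta(s_4,s_1)}\,.
$$
Lemma~\ref{divisor} applies to this function on $T^4$. The two factors of the numerator involve disjoint sets of variables, so they give rise to different subtori. Consequently, the zero set of $\Delta$ consists of torsion cosets of a {\em single} subtorus of $T\times T$.

One of these cosets contains the diagonal. By Lemma~\ref{diag}, $f=\psi\circ\chi$, and the zero set of $\Delta$ is a finite union of sets $\{\chi(t)=\omega\chi(s)\}$. For each $\omega$ that occurs, $\psi(\omega x)=\psi(x)$ holds identically. Moreover, for generic $x$, all solutions of $\psi(y)=\psi(x)$ are of the form $y=\omega x$. Hence the finite group $\{\omega\,|\,\psi(\omega x)\equiv\psi(x)\}=\mu_n$ has order $n\geq\deg\psi$. It follows that $\psi(x)=M(x^n)$ for a M\"obius transformation $M$.

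The set $D':=M^{-1}(D)$ contains the infinite set $\{\chi(s)^n\,|\,s\in S\}\subset\mu$. Given $x\in D'$, choose two further elements $x',x''\in D'$. The M\"obius function $s\mapsto\langle s,x',x,x''\rangle$ takes values in $\CC$ at infinitely many roots of unity and vanishes at $s=x$. Now $M^{-1}$ maps $\R\cup\{\infty\}$ onto a circle or line that has infinitely many points in common with the unit circle, hence onto the unit circle. So $x\in\C^\times$, and Lemma~\ref{divisor} gives $x\in\mu$.

Finally, every M\"obius transformation from $\R\cup\{\infty\}$ onto the unit circle is a real M\"obius transformation followed by $t\mapsto\theta(1+it)$. A matrix of this real transformation provides the required isomorphism.
\end{proof}

\subsection{Point sets with cyclotomic directions}

The first lemma uses a form of the trigonometric Ceva equation. For the treatment of such equations by roots of unity, compare~\cite{PR} and~\cite{DVZ}.

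\begin{lem}\label{circle}
Let $X\subset\C$ be a set for which all $X$-directions are cyclotomic. If $X$ contains $N^2+4$ points no three of which are collinear, then $X\subset o+R(\mu\cup\{0\})$ for some $o\in\C$ and $R>0$.
\end{lem}

\begin{proof}
Fix three of these points, $p_1,p_2,p_3$. For each of the remaining $N^2+1$ points $q$, put $z_j:=\theta(q-p_j)\in\mu$. Eliminating $q$ and $\bar q$ from $q-z_j\bar q=p_j-z_j\bar p_j$ gives
$$
(z_2-z_3)(p_1-z_1\bar p_1)+(z_3-z_1)(p_2-z_2\bar p_2)+(z_1-z_2)(p_3-z_3\bar p_3)=0\,.
$$
The monomials of this polynomial are $z_1,z_2,z_3,z_1z_2,z_1z_3,z_2z_3$, and all six have non-zero coefficients.

The polynomial cannot vanish along a curve $(z_1t^{a_1},z_2t^{a_2},z_3t^{a_3})$ with distinct non-zero exponents. Indeed, after renumbering and possibly replacing $t$ by $1/t$, one has $a_1<a_2<a_3$ and $a_2>0$. The lowest power of $t$ then comes from the monomial $z_1$ alone.

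Consider a coset on which the polynomial vanishes. The exponent vectors of the one-parameter subgroups of its subtorus form a lattice covered by the six planes $a_j=0$ and $a_j=a_l$. This lattice lies in one of the planes, so some $z_j$ or some $z_j/z_l$ is constant on the coset. Either condition confines $q$ to a line or a circle. By Fact~\ref{laurent}(b), one such curve contains more than $N$ of our points, and so it is a circle. After a translation and a dilation, we may assume that it is the unit circle.

By~\eqref{chord}, $ss'\in\mu$ for all distinct points $s,s'$ of $X$ on this circle. There are at least three of them, so they all lie in $\mu$. If $q\in X$ had $|q|\neq0,1$, then the M\"obius transformation
$$
s\mapsto\frac{q-s}{\bar qs-1}\,,
$$
which equals $\theta(q-s)/s$ on the unit circle, would map more than $N$ roots of unity into $\mu$. As it vanishes at $q\neq0$, this contradicts Lemma~\ref{one}(a).
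\end{proof}

\begin{fact}[Mann~\cite{M}]\label{mann}
If a sum of at most six roots of unity vanishes and no non-empty proper subsum does, then all quotients of its terms lie in $\mu_{30}$.
\end{fact}

We write $[z]$ for the class of $z\in\mu$ in the group $G:=\mu/\mu_{30}$.

\begin{lem}\label{prog}
Let $U=\{u_1,u_2,u_3\}$ consist of cyclotomic directions, and set $g_j:=[\theta(u_j)]$ and $\eta:=\theta(u_1)/\theta(u_2)$. Suppose that
\begin{equation}\label{generic}
\begin{gathered}
g_1,g_2,g_3\text{ are distinct},\qquad [\eta]\text{ has order at least }4N,\\
g_1^2\neq g_2g_3,\qquad g_2^2\neq g_1g_3,\qquad g_3^2\neq g_1g_2\,.
\end{gathered}
\end{equation}
Let $(A,B)$ be a $U$-pair in $\C$ such that $X:=A\cup B$ satisfies $X-X\subset\mu+\mu$. Then $X$ contains $\{o+z\eta^j\,|\,0\leq j\leq N\}$ for some $o\in\C$ and $z\in\mu$.
\end{lem}

\begin{proof}
If $x=a+b\neq0$ with $a,b\in\mu$, then $ab=\theta(x)$, so $a,b$ are unique up to order. For $c\in G$, let $x_c$ be the sum of those of the two terms that lie in $c$, and put $0_c:=0$. By Fact~\ref{mann}, if three elements of $\mu+\mu$ have sum zero, then so do their $c$-components.

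We may assume that $0\in X$. Each $p\in X$ then has ``coordinates'' $p_c$, with $p=\sum_cp_c$ and $(p-q)_c=p_c-q_c$. The set of coordinates in which two distinct points $p,q\in X$ differ has the form
\begin{equation}\label{support}
\{c,\,g/c\}\,,\qquad\text{where }g=[\theta(p-q)]\,.
\end{equation}
In particular, their Hamming distance is at most two. If no coordinates other than $c,c'$ varied on $X$, then $g_1,g_2,g_3\in\{c^2,cc',c'^2\}$, contrary to~\eqref{generic}. So at least three coordinates vary.

We claim that all points of $X$ have Hamming distance at most one from a single vector $(o_c)_{c\in G}$. Since more than one coordinate varies, some $p,q\in X$ differ in two coordinates $c_1,c_2$. Choose $r\in X$ that differs from both in a third coordinate $c_3$. The bound on the distances shows that, with suitable numbering, $r$ agrees with $q$ at $c_1$, with $p$ at $c_2$, and with both outside $\{c_1,c_2,c_3\}$. Let $o$ be the coordinate vector of $r$ with $r_{c_3}$ replaced by $p_{c_3}$. Then $p,q,r$ differ from $o$ exactly at $c_1,c_2,c_3$, respectively.

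Suppose that $x\in X$ has distance at least two from $o$. Being within distance two of each of $p,q,r$, it must differ from $o$ at all of $c_1,c_2,c_3$. It must then agree with $p,q,r$, respectively, at these coordinates, and with $o$ elsewhere. So $x$ is unique. The only vectors within distance one of $o$ and within distance two of $x$ are $p,q,r$. Hence $\card X=4$, whereas $\card X\geq6$ by Proposition~\ref{poly}. This proves the claim.

Identify $o$ with $\sum_co_c\in\C$. If $x\in X$ differs from $o$ at $c$, then it differs from $p$ or from $q$ at $c$ and at one more coordinate. So $z:=x-o$ is a root of unity with $[z]=c$. Let $Z$ be the non-empty set of the roots of unity so obtained.

The line through $x$ in direction $u_j$ contains another point $x'\in X$, and $x'$ differs from $x$ at $c$. If $c^2\neq g_j$, then, by~\eqref{support}, $x'$ differs from $o$ at $g_j/c$. Thus $x'-o\in Z$, and $x'-o=-\theta(u_j)/z$ by~\eqref{chord}. Using this for $j=1,2$ in both orders, we find for $z\in Z$, with $\gamma:=[\eta]$, that
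$$
\begin{aligned}
\eta z\in Z&\quad\text{unless }[z]^2\in\{g_2,\,g_2\gamma^{-1}\}\,,\\
\eta^{-1}z\in Z&\quad\text{unless }[z]^2\in\{g_2\gamma,\,g_2\gamma^{2}\}\,.
\end{aligned}
$$
Fix $z\in Z$. If one of $\eta z,\dots,\eta^Nz$ is missing from $Z$, then $[z]^2=g_2\gamma^{-a}$ with $0\leq a<2N$. If one of $\eta^{-1}z,\dots,\eta^{-N}z$ is missing, then $[z]^2=g_2\gamma^{b}$ with $1\leq b\leq2N$. As $\gamma$ has order at least $4N$, these cannot both happen.
\end{proof}

\subsection{Results}

We now come to the main result.

\begin{theorem}\label{main}
Let $\La\subset\R^d$ be any set that is not contained in a line.
\begin{itemize}
\item[(a)] Suppose that $\La$ is not the image of an infinite subset of $\mu\cup\{0\}$ under an injective real affine map $\C\to\R^d$. Then there is a set $U$ of at most four $\La$-directions such that the convex subsets of $\La$ are determined by the $X$-rays in the directions of $U$.
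\item[(b)] If $\La$ is uniformly discrete, in particular if it is a Delone set, then such a set $U$ exists and can be chosen coplanar.
\end{itemize}
\end{theorem}

\begin{proof}
By Fact~\ref{pairs}(a), there is nothing to prove unless
\begin{equation}\label{bad}
\begin{gathered}
\text{every non-empty set $U$ of at most four coplanar $\La$-directions}\\
\text{admits a $U$-pair in $\La$.}
\end{gathered}
\end{equation}
We assume this from now on. By Fact~\ref{pairs}(b) and Proposition~\ref{poly}, the cross ratio of any four coplanar $\La$-directions lies in $\CC$. Let $\varPi$ be any plane spanned by two $\La$-directions, and let $D$ be the set of $\La$-directions in $\varPi$.

\smallskip
{\em Step 1. The set $D$ is infinite, and $\varPi$ can be identified with $\C$ so that all directions of $D$ are cyclotomic.}

If $D$ is finite, choose neighbouring directions $u,u'\in D$. Take them as coordinate axes in such a way that no direction of $D$ has negative slope. There is a $\{u,u'\}$-pair in $\La$ that lies in a translate of $\varPi$. Any two of its points are comparable in the coordinatewise order, so it has a largest point $p$. It then also contains points $p-(a,0)$ and $p-(0,b)$ with $a,b>0$. These span a line of negative slope, a contradiction. So $D$ is infinite and Theorem~\ref{cyc} applies.

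We fix such an identification, and we use it to measure lengths parallel to $\varPi$.

\smallskip
{\em Step 2. Let $u,u'\in D$ and $n\geq1$. Then there are $o\in\R^d$ and $R>0$ such that the points of $\La\cap(o+R\mu)$ span chords of at least $n$ different lengths in each of the directions $u$ and $u'$.}

Let $m_0\geq N^2+4$. Since $D$ is infinite, there is a set $U\subset D$ of four directions that contains $u,u'$ and whose cross ratio avoids the finite set $\bigcup_{m\leq m_0}\CC_{2m}$. Take a $U$-pair $(A,B)$ in $\La$ that lies in a translate of $\varPi$. Its parameter $m$ in Proposition~\ref{poly} exceeds $m_0$. By Proposition~\ref{poly}(a) and Lemma~\ref{circle}, $A\cup B$ lies in a set $o+R(\mu\cup\{0\})$.

For any direction of $U$, at most three points of $A\cup B$ lie on the line through $o$, and the others pair off into chords in that direction. There are at least $(2m-3)/2$ such chords, and each length occurs at most twice. It remains to take $m_0$ large.

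\smallskip
{\em Step 3. The set $\La$ is not uniformly discrete and, after rescaling the identification of $\varPi$ with $\C$, one has}
\begin{equation}\label{sums}
(\La-\La)\cap\varPi\,\subset\,\mu+\mu\,.
\end{equation}

Take a circle as in Step 2, with $n\geq N+2$. We first show that {\em every} non-zero vector of $\La-\La$ in direction $u$ has its length in $2R\im\mu$. Write such a vector as $q'-q=bv$, where $q,q'\in\La$, $|v|=1$ and $b>0$. At least $N+1$ chords $p'-p=av$ of our circle, of different lengths $a>0$, do not lie on the line through $q,q'$. For each of them, with $w:=q-p$, the vectors
$$
v\,,\qquad w\,,\qquad q'-p=w+bv\,,\qquad q-p'=w-av
$$
span four different coplanar $\La$-directions. In a suitable order, their cross ratio is $-a/b$, so $-a/b\in\CC$. Here $-a=2R\im s$ for some $s\in\mu$. Lemma~\ref{one}(b), with $\rho=2R/b$, gives $b\in2R\im\mu$.

Now fix $u_0\in D$ and one such circle for $u_0$, of radius $R_0$. Let $u\in D$, and take any circle as in Step 2 for $u,u_0$, with $n\geq N+2$ and radius $R$. Its chords in direction $u_0$ have their lengths in $2R\im\mu$ and, by the last paragraph, also in $2R_0\im\mu$. Lemma~\ref{one}(c) yields $R=R_0$.

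As $n$ can be arbitrarily large, translates of one bounded set contain arbitrarily many points of $\La$. So $\La$ is not uniformly discrete, and {\em this proves} (b).

Rescale so that $R_0=1$. Every non-zero vector of $(\La-\La)\cap\varPi$ then has the form $2v\im s=-ivs+iv\bar s$, where $s\in\mu$ and $v^2=\theta(v)\in\mu$. This gives~\eqref{sums}.

\smallskip
{\em Step 4. Proof of} (a).

If $\La$ lies in a translate of $\varPi$, then Steps 1 and 2 and Lemma~\ref{circle} show that $\La$ is an infinite subset of some $o+R(\mu\cup\{0\})$. This is the excluded case. So there is a $\La$-direction $u_4$ outside $\varPi$.

The classes $[\theta(u)]$, $u\in D$, form an infinite subset of $G$. The group $G$ has only finitely many elements of each order, and each of its elements has only finitely many square roots. We can therefore choose $u_1,u_2,u_3\in D$ that satisfy~\eqref{generic}. We show that there is no $\{u_1,u_2,u_3,u_4\}$-pair in $\La$, which completes the proof.

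Such a pair would meet two different translates of $\varPi$. By Fact~\ref{pairs}(b), \eqref{sums} and Lemma~\ref{prog}, the set $\La$ would contain points
$$
o+z\eta^j\quad\text{and}\quad o'+z'\eta^j\qquad(0\leq j\leq N)\,,
$$
where $z,z'\in\mu$ and $w:=o'-o\notin\varPi$. Choose $\omega\in\mu$ with $\omega^2=zz'\eta^N$. The numbers $s_j:=z'\eta^j/\omega$ are $N+1$ distinct roots of unity, and $\La-\La$ contains the vectors
$$
(o'+z'\eta^j)-(o+z\eta^{N-j})=w+\omega(s_j-s_j^{-1})=w+(\im s_j)\,2i\omega\,.
$$
At least two of the numbers $\im s_j$ are different. Hence the plane spanned by $w$ and $i\omega$ is spanned by two $\La$-directions, and Step 1 applies to it as well. So there is a M\"obius transformation $M$ with $M(\im s_j)\in\mu$ for all $j$. The function
$$
g(s):=M\Big(\frac{s-s^{-1}}{2i}\Big)
$$
has degree two, and Lemma~\ref{one}(a) gives $g(s)=cs^{\pm2}$. This contradicts the identity $g(-1/s)=g(s)$.
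\end{proof}

\begin{rem}
The number four cannot be lowered in any dimension $d\geq2$, since three lattice directions never determine the convex subsets of $\Z^d$; see~\cite{GG}.

Nor can the exception in (a) be omitted. For $\La=\mu$, {\em no} finite set $U$ of $\La$-directions suffices. To see this, choose $n$ with $-\theta(u)\in\mu_n$ for all $u\in U$, and let $z$ be a primitive $4n$th root of unity. The sets $z\mu_n$ and $z^{-1}\mu_n$ are different convex subsets of $\mu$. They are exchanged by the maps $s\mapsto-\theta(u)/s$, so by~\eqref{chord} they have the same $X$-rays in the directions of $U$.
\end{rem}

\subsection{Application to planar Delone sets and an open problem}\label{appl}

In the plane, there is much freedom in the choice of the four directions.

\begin{theorem}\label{dense}
Let $\La\subset\R^2$ be a Delone set and let $u_1,u_2,u_3$ be any three directions. Then every non-empty open arc of directions contains a $\La$-direction $u_4$ such that the convex subsets of $\La$ are determined by the $X$-rays in the directions $u_1,\dots,u_4$.
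\end{theorem}

\begin{proof}
Choose coordinates in which $u_1,u_2,u_3$ have slopes $0,1,\infty$, and let $I\subset\R\setminus\{0,1\}$ be a non-empty open interval. By Fact~\ref{pairs}(a) and Proposition~\ref{poly}, it suffices to find a $\La$-direction with slope in $I\setminus\CC$. Suppose that there is none.

Given finitely many points, the set of points joined to all of them by lines with slopes in $I$ contains a translate of an open cone. A given non-zero polynomial has no zeros in suitable arbitrarily large discs within this translate, and such discs meet $\La$. Adding one point at a time, we can thus eliminate successively the non-zero polynomials of degree at most $1,2,3,\dots$ that vanish on the points chosen so far. We obtain a set $X\subset\La$ that is Zariski dense in $\C^2$ and all of whose slopes lie in $I$, hence in $\CC$.

Fix two points of $X$. A point of $X$ off the line through them is a rational function of the two slopes that join it to them, and so of eight roots of unity. Choose one such representation for each point. Fact~\ref{laurent}(a) yields a torus $T$, a Zariski dense set $S\subset T$ of torsion points, and a dominant rational map $(x,y)\colon T\to\C^2$ that is defined and injective on $S$ and maps $S$ into $X$. Lemma~\ref{divisor} applies on $T\times T$ to
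$$
f(s,t):=\frac{y(s)-y(t)}{x(s)-x(t)}\,,
$$
and also to $1/f$ and $1-f$.

At a generic point of the diagonal, the three functions $g(s)-g(t)$ with $g\in\{x,y,x-y\}$ have pairwise independent differentials. Each therefore vanishes along an irreducible hypersurface that contains the diagonal and along which one of $1/f$, $f$, $1-f$ vanishes. By Lemmas~\ref{divisor} and~\ref{diag},
$$
x=\psi_1\circ\chi_1\,,\qquad y=\psi_2\circ\chi_2\,,\qquad x-y=\psi_3\circ\chi_3\,.
$$
The invariant forms $\omega_j:=d\chi_j/\chi_j$ are pairwise independent. With $r_j(z):=z\psi_j'(z)\not\equiv0$, differentiation gives
$$
r_3(\chi_3)\,\omega_3=r_1(\chi_1)\,\omega_1-r_2(\chi_2)\,\omega_2\,.
$$
Hence $\omega_3$ is a combination of $\omega_1,\omega_2$ with non-zero constant coefficients, and $r_1(\chi_1)/r_2(\chi_2)$ is constant. As $\chi_1,\chi_2$ are algebraically independent, $r_1$ is a constant $c\neq0$. But $c/z$ is not the derivative of a rational function.
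\end{proof}

Delone sets of finite local complexity have finite rank~\cite[Theorem 2.1]{La}. For them, the finiteness results of~\cite{HS} hold without (Alg) and (Hom), with bounds that depend only on the rank. We need one more fact; see also~\cite{Hub}.

\begin{fact}[Fu~\cite{F}]\label{fu}
A M\"obius transformation that maps more than $14$ roots of unity into $\mu$ has the form $z\mapsto\omega z^{\pm1}$ with $\omega\in\mu$.
\end{fact}

\begin{theorem}\label{rank}
Let $r\geq2$, and let $\La\subset\R^2$ be any set of rank at most $r$.
\begin{itemize}
\item[(a)] The set $E_r$ of elements of $\CC$ of degree at most $r/2$ over $\Q$ is finite. The convex subsets of $\La$ are determined by the $X$-rays in any four directions whose cross ratio is not in $E_r$.
\item[(b)] They are also determined by the $X$-rays in any set of more than
$$
n_r:=\max\{n\,|\,\phi(n)\leq r\}
$$
directions. For every $r$, this bound is best possible, even for Delone sets of finite local complexity and $\La$-directions.
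\end{itemize}
\end{theorem}

\begin{proof}
An element of $\CC$ is a quotient of two algebraic integers whose conjugates have modulus at most $4$. Its absolute Weil height is thus at most $4$, and $E_r$ is finite by Northcott's theorem. The rest of (a) follows from Fact~\ref{pairs}(a) and Propositions~\ref{poly} and~\ref{degree}.

For (b), suppose that there is a $U$-pair in $\La$, with $\card U\geq4$. The same propositions give a set $S\subset\mu$ with $\card S=\card U$ whose cross ratios generate a field $k$ with $2[k:\Q]\leq r$. We must show that $\card S\leq n_r$. We may assume that $1\in S$. Let $\mu_n$ be the group generated by $S$.

An automorphism of $\Q(\mu_n)$ over $k$ preserves the cross ratios of $S$, so it agrees on $S$ with a M\"obius transformation. If $\card S>14$, then by Fact~\ref{fu} it is the identity or complex conjugation. In that case $\phi(n)\leq2[k:\Q]\leq r$, and $\card S\leq n\leq n_r$. As $n_6=18$, this settles all $r\geq6$.

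Since $n_2=n_3=6$ and $n_4=n_5=12$, it remains to prove that $\card S\leq6$ if $k=\Q$, which is due to~\cite{GG}, and that $\card S\leq12$ if $k$ is quadratic. Let $v$ be a valuation of $\overline\Q$ with $v(2)=1$. Let $e$ be its ramification index on $k$ and $q$ the size of its residue field on $k$. Then $(q,e)$ is $(2,1)$, $(4,1)$ or $(2,2)$, and it is $(2,1)$ for $k=\Q$. So it is enough to show that $\card S\leq2e(q+1)$.

For distinct $z,z'\in\mu$, one has $v(z-z')=2^{1-t}$ if $z/z'$ has order $2^t$, and $v(z-z')=0$ otherwise. Thus $v(z-z')\geq1/e$ implies $z/z'\in\mu_{2e}$, and $v(z-z')>1/e$ implies $z/z'\in\mu_e$. Further, a subset of $S$ whose cross ratios all have valuation zero has at most $q+1$ elements, as one sees by sending three of them to $0,1,\infty$ and reducing.

For $S'\subset S$ with at least two elements, let $\delta(S')$ be the least value of $v(z-z')$ on $S'$, and split $S'$ into {\em classes} by the relation $v(z-z')>\delta(S')$. We use the cross ratio
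$$
\lambda:=\frac{(z-z')(x-y)}{(z-x)(z'-y)}\in k\,.
$$
Suppose first that $S$ has at least three classes. A set of representatives shows that it has at most $q+1$. If $z\neq z'$ lie in one class and $x,y$ in two others, then $v(\lambda)=v(z-z')-\delta(S)$ is positive and hence at least $1/e$. So each class has at most $2e$ elements.

Suppose now that $S$ has two classes. Let $S'$ be one of them, with at least two elements, and let $y$ lie in the other. Then $\delta(S')>0$. Representatives of the classes of $S'$, together with $y$, show that $S'$ has at most $q$ classes. If $z\neq z'$ lie in one of these and $x$ in another, then $v(\lambda)=v(z-z')-\delta(S')\geq1/e$. So each class of $S'$ has at most $e$ elements, and $\card S\leq2qe$.

Finally, $n=n_r$ is even. An $n$-cyclotomic model set $\La$ has finite local complexity and rank $\phi(n)\leq r$. By~\cite[Theorem 1 and Proposition 1]{HMN}, it has $n$ different $\La$-directions that do not determine its convex subsets.
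\end{proof}

For example, any seven directions determine the convex subsets of the crystal $\Z^2\cup(\Z^2+t)$, for every $t\in\R^2$. Any thirteen do so for every planar Delone set of rank at most five.

\begin{prob}
For $d\geq3$, Theorem~\ref{main} provides one good set of directions, and it says nothing about arbitrary sets in general position. It was conjectured in~\cite[Conjecture 2]{HMN}, following a question of Gardner on convex bodies, that any seven $\La$-directions in general position determine the convex subsets of a Delone set $\La\subset\R^3$. We do not settle this. Is there a $U$-pair in $\R^3$ for some set $U$ of seven directions, no three of which are coplanar?
\end{prob}

\section*{Final remark}

The proofs of Theorems~\ref{main}, \ref{dense} and~\ref{rank} exclude all $U$-pairs in $\La$, and this property passes to subsets. The same directions therefore determine the convex subsets of every subset of $\La$. In particular, they need not be changed when an arbitrary fixed set of sites is left vacant.

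\end{document}
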